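\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
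\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The geometric Dirichlet theorem for fibre bundles]
{The range of the geometric Dirichlet theorem\\ for fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moriwaki proved that, over $\Fp$, a pseudo-effective divisor on a projective
bundle over a curve is effective up to $\QQ$- or $\RR$-linear equivalence.
We extend this to all fibre bundles over a curve with reductive structure group
and Mori dream fibre, by showing that their Cox rings are finitely generated.
We then prove that the extension fails over every base of dimension at least two,
and that it fails for non-reductive groups. In particular, in any characteristic,
every normal projective variety of Picard number at least two carries a vector
bundle whose tautological class is pseudo-effective but not $\QQ$-effective.
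\end{abstract}

\maketitle

\section*{Introduction}

In the language of Arakelov geometry, the substance of Dirichlet's unit theorem
is that an arithmetic $\RR$-divisor of non-negative degree on a ring of integers
becomes effective after adding a principal arithmetic $\RR$-divisor.
Moriwaki \cite{Mo} proposed a counterpart for projective varieties.

Let $k$ be an algebraically closed field, $X$ a normal projective variety over $k$,
and $\KK\in\{\QQ,\RR\}$. A $\KK$-Cartier divisor is \emph{$\KK$-effective} if it is
$\KK$-linearly equivalent to an effective one, and \emph{pseudo-effective} if its
numerical class is a limit of effective classes. We say that $X$ has the
\emph{$\KK$-Dirichlet property} if these two notions agree on $X$. For invertible
sheaves $L_1,\dots,L_r$ put
\[
R(X;L_1,\dots,L_r)=\bigoplus_{m\in\ZZ^r}H^0(X,L_1^{m_1}\otimes\cdots\otimes L_r^{m_r}).
\]
We say that $X$ \emph{has a finitely generated Cox ring} if $\Pic(X)_\QQ$ is
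finite dimensional and all these $k$-algebras are finitely generated.

\begin{Question}[{\cite[Question~0.2]{Mo}}]\label{q}
If $k=\Fp$, does $X$ have the $\KK$-Dirichlet property?
\end{Question}

The main theorem of \cite{Mo} (Theorem~0.4 there) gives an affirmative answer
for projective bundles over curves. Biswas, Garge and Hanumanthu \cite{BGH}
extended it to Grassmann bundles over curves. Our first result contains both.
By a \emph{fibre bundle with fibre $F$ and structure group $G$} we mean a
projective variety of the form $P\times^GF$, where $G$ is an affine group scheme
of finite type acting on a normal projective variety $F$, and $P$ is an fppf
$G$-torsor on the base.

\begin{Theorem}\label{thm:pos}
Let $k=\Fp$, and let $X$ be a fibre bundle over a smooth projective curve $C$
with fibre $F$ and structure group $G$. Assume that $G^0_{\mathrm{red}}$ is reductive.
\begin{enumerate}
\item If $\Pic(F)$ is finitely generated and $F$ has a finitely generated Cox ring,
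then $X$ has a finitely generated Cox ring. In particular, $X$ has the
$\KK$-Dirichlet property, and every nef Cartier divisor on $X$ is semiample.
\item If a Borel subgroup of $G^0_{\mathrm{red}}$ has finitely many orbits on $F$,
then for every $d$ the pseudo-effective cone in $N_d(X)_\RR$ is spanned by the
classes of finitely many $d$-dimensional subvarieties.
\end{enumerate}
\end{Theorem}

Both parts apply to flag bundles of every type and to their fibre products.
Our main result is that the theorem stops exactly at curves.

\begin{Theorem}\label{thm:neg}
Let $Y$ be a normal projective variety of dimension at least two over an
arbitrary algebraically closed field.
\begin{enumerate}
\item There are locally free sheaves $E_1,E_2$ on $Y$ such that
$\PP(E_1)\times_Y\PP(E_2)$ does not have the $\QQ$-Dirichlet property and
$\PP(E_1\oplus E_2)$ does not have a finitely generated Cox ring.
\item If the Picard number of $Y$ is at least two, there is a locally free sheaf $E$
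on $Y$ such that $\OO_{\PP(E)}(1)$ is pseudo-effective and
$H^0(Y,\Sym^mE)=0$ for all $m\geq1$.
\end{enumerate}
\end{Theorem}

Thus Moriwaki's theorem cannot be iterated: it fails for a projective bundle over
any ruled surface. Taking $Y=\PP^1\times\PP^1$ gives, for every $p$, a negative
answer to Question~\ref{q} on a smooth rational variety of Picard number three.
Since the $\RR$-Dirichlet property implies the $\QQ$-Dirichlet property
\cite[Proposition~1.5]{Mo}, the two theorems give the following.

\begin{Corollary}
For a normal projective variety $Y$ of positive dimension over $\Fp$, and for either
choice of $\KK$, the following are equivalent.
\begin{enumerate}
\item $Y$ is a curve.
\item Every projective bundle over $Y$ has a finitely generated Cox ring.
\item Every fibre product of two projective bundles over $Y$ has the
$\KK$-Dirichlet property.
\end{enumerate}
\end{Corollary}

Reductivity cannot be dropped from Theorem~\ref{thm:pos}\,(1) either, even for
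smooth toric fibres over $\PP^1$ (Example~\ref{ex}).
One case remains open: when $\dim Y\geq2$ and $Y$ has Picard number one, for
instance $Y=\PP^2$, we do not know whether the Dirichlet property always fails for a
single projective bundle over $Y$. By Theorem~\ref{thm:neg}\,(2), it does after
blowing up one point of $Y$. We make no claim about Question~\ref{q} for surfaces.

The obstruction behind Theorem~\ref{thm:neg} comes from Yuan's example of a
symmetric line bundle on an abelian scheme \cite[Example~3.4]{Mo}. Yamaki's theorem
\cite{Ya} on the geometric Bogomolov conjecture makes it available in every
characteristic, and already gives a negative answer to Question~\ref{q} on suitable
abelian schemes (see Lemma~\ref{lem:height}). Our task is to carry the obstruction
over to projective bundles. Related failures of finite generation were found by
Mullane \cite{Mul} for moduli of pointed curves and by Botero, Burgos Gil, Holmes and
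de Jong \cite{BBHJ} for Siegel--Jacobi forms. The passage from multiplicities to
invariants of vector groups is an idea of Nagata \cite{Na} and Mukai \cite{Muk}.
Gonz\'alez, Hering, Payne and S\"u{\ss} \cite{GHPS} used blow-ups of linear subspaces
to obtain non-finitely generated Cox rings of projective bundles over specially
chosen toric varieties.

\section{Preliminaries}

We use the following known facts.

\begin{enumerate}
\renewcommand{\labelenumi}{(F\arabic{enumi})}
\item To see that $X$ has a finitely generated Cox ring, it suffices to check one
finite family spanning $\Pic(X)_\QQ$. In that case $X$ has the $\KK$-Dirichlet property
and nef Cartier divisors are semiample (cf.\ \cite{HK}). Indeed, the effective cone
in $\Pic(X)_\RR$ is spanned by the degrees of homogeneous generators. The semiample
cone is the intersection, over $x\in X$, of the cones spanned by the degrees of the
generators not vanishing at $x$. So both are closed and rational polyhedral.

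\item Over $\Fp$, a locally free sheaf on a smooth projective curve becomes a direct
sum of invertible sheaves on a finite cover
(\cite[Proposition~2.1]{BP}, \cite[Theorem~2.2]{Mo}). An invertible sheaf of degree
zero is torsion, and so becomes trivial on a finite cover.

\item If $G\subseteq\GL_n$ is reductive, then $\GL_n/G$ is affine \cite{Ri}.
For a cocharacter $\lambda$ of a smooth affine group $G$, the group scheme
$U_G(\lambda)=\{g\mid\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}=1\}$ is smooth, connected
and unipotent, and its Lie algebra is the positive weight part of that of $G$
\cite[\S2.1]{CGP}. In a smooth affine $\Gm$-variety, the points tending to a fixed point
$o$ as $t\to0$ form an affine space, whose dimension is that of the positive weight
part of the tangent space at $o$ \cite{BB}.

\item For $N\geq3$ invertible in $k$, the moduli scheme $A_{2,N}$ of principally
polarized abelian surfaces with symplectic level $N$ structure is a smooth irreducible
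threefold. It has a projective compactification with one-dimensional boundary
\cite[Chapters~IV and~V]{FC}.

\item Let $\cA\to C$ be an abelian scheme of relative dimension $g$ over a smooth
projective curve with function field $K$. Let $L$ be a relatively ample symmetric
invertible sheaf, trivial along the zero section. Suppose that $\cA_{\overline K}$ has
trivial $\overline K/k$-trace, and let $D$ be a prime divisor dominating $C$. Then
$(L^g\cdot D)\geq0$, and equality forces the components of $D_{\overline K}$ to be
torsion translates of abelian subvarieties. This is \cite[Theorem~1.4]{Ya}, combined
with the fact that subvarieties of canonical height zero have dense small points
\cite[Corollary~4.4]{Gu}.
\end{enumerate}

\begin{Lemma}\label{lem:descent}
Let $\pi:X'\to X$ be a finite flat morphism of normal projective varieties.
If $X'$ has a finitely generated Cox ring, then so does $X$.
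\end{Lemma}

\begin{proof}
Taking norms shows that $\pi^*$ is injective on $\Pic(X)_\QQ$. A section of $\pi^*L$
is a root of its characteristic polynomial, whose coefficients are sections of powers
of $L$. Hence $R(X';\pi^*L_1,\dots,\pi^*L_r)$ is integral over $R(X;L_1,\dots,L_r)$,
and the Artin--Tate lemma applies.
\end{proof}

\begin{Lemma}\label{lem:height}
Let $\cA\to C$ be an abelian scheme of relative dimension two, with $C$ and $L$ as in
\textup{(F5)}. If two closed fibres have no common non-zero isogeny factor, then
$(L^2\cdot D)>0$ for every non-zero effective divisor $D$ on $\cA$.
\end{Lemma}

\begin{proof}
A constant isogeny factor of $\cA_{\overline K}$ is an isogeny factor of every closed
fibre, so the trace is trivial. An elliptic curve in $\cA_{\overline K}$ would have
potentially good reduction everywhere, and hence constant $j$-invariant. So there is
none, and (F5) settles the horizontal prime divisors. The vertical ones are fibres,
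on which $L$ is ample.
\end{proof}

We now fix the form in which the obstruction will be transported. For a finite
dimensional vector space $V$, let $\cH(V)$ be the set of non-zero homogeneous
polynomial functions on $V$. For a cocharacter $\lambda:\Gm\to\GL(V)$, let
$\deg_\lambda f$ be the largest exponent of $t$ in $f(\lambda(t)z)$. For a subspace
$\Lambda\subseteq V$, let $\deg_\Lambda f$ be the degree of $f(z+w)$ in $w\in\Lambda$.
It equals $\deg_\lambda f$ if $\lambda$ has weight $1$ on $\Lambda$ and weight $0$ on a
complement. All these functions are additive on products.

\begin{Definition}
A \emph{defective pair} of type $(\lambda_1,\dots,\lambda_s)$ on a set
$S\subseteq\cH(V)$ consists of functions
\[
\ell=c_0\deg+\sum_{i=1}^sc_i\deg_{\lambda_i},\qquad
\ell'=c'_0\deg+\sum_{i=1}^sc'_i\deg_{\lambda_i},
\]
with rational coefficients and $c_1,\dots,c_s>0$, such that:
\begin{enumerate}
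\renewcommand{\labelenumi}{(D\arabic{enumi})}
\item $\ell(f)\geq0$ for all $f\in S$;
\item if $f\in S$ and $\ell(f)=0$, then $\ell'(f)=0$;
\item there are non-constant $f_n\in S$ with $\ell(f_n)/\deg f_n\to0$ and
$\liminf\ell'(f_n)/\deg f_n>0$.
\end{enumerate}
We call $(f_n)$ a \emph{test sequence}.
\end{Definition}

If $S$ consists of eigenvectors of $\lambda$, then $\deg_{\lambda^{-1}}=-\deg_\lambda$
on $S$. In that case the sign condition on the coefficient of $\deg_\lambda$ can always
be met by including both $\lambda$ and $\lambda^{-1}$ in the type.

\section{Proof of Theorem~\ref{thm:pos}}

In this section $k=\Fp$. For an invertible sheaf $M$, let $M^\times$ be the associated
$\Gm$-torsor. We first deduce from (F2) its analogue for principal bundles. For strongly
semistable bundles, compare Subramanian \cite{Su}.

\begin{Proposition}\label{prop:torus}
Let $G$ be a connected reductive group and $P$ a $G$-torsor on $C$. After replacing $C$
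by a finite cover, $P$ is induced from $M^\times$ through a cocharacter of $G$, for some
invertible sheaf $M$ with $\deg M>2g(C)$.
\end{Proposition}

\begin{proof}
Embed $G$ in $\widetilde G=\GL_n$. By (F2), we may assume that the associated vector
bundle is a sum of powers of one invertible sheaf $M$ of positive degree. After a Frobenius
cover, $\deg M>2g(C)$. So $P\times^G\widetilde G$ is induced from $M^\times$ through a
cocharacter $\lambda$ of $\widetilde G$, and its reduction $P$ corresponds to a morphism
\[
\phi:M^\times\to\widetilde G/G,\qquad \phi(xt)=\lambda(t)^{-1}\phi(x).
\]
The functions $h$ on $M^\times$ with $h(xt)=t^{-j}h(x)$ are the sections of $M^j$. They
vanish for $j<0$ and are constant for $j=0$. Since $\widetilde G/G$ is affine, the limit
$o=\lim_{t\to0}\lambda(t)\phi(x)$ exists and does not depend on $x$. After conjugation,
$o$ is the identity coset. As $o$ is fixed, $\lambda$ then takes values in $G$.

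Put $\widetilde U=U_{\widetilde G}(\lambda)$ and $U=U_G(\lambda)=\widetilde U\cap G$.
The orbit $\widetilde Uo\simeq\widetilde U/U$ is closed, being an orbit of a unipotent
group on an affine variety. By (F3) and a comparison of dimensions, it is the set of all
points tending to $o$. So $\phi$ factors through $\widetilde U/U$.

The local liftings $\psi$ of $\phi$ to $\widetilde U$ with
$\psi(xt)=\lambda(t)^{-1}\psi(x)\lambda(t)$ form a torsor on $C$ under
$M^\times\times^{\Gm}U$. This group scheme is a successive extension of sheaves $M^j$
with $j>0$, and $H^1(C,M^j)=0$. Hence a global lifting exists, and $x\mapsto[x,\psi(x)]$
is a $\lambda$-equivariant morphism $M^\times\to P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
We may replace $C$ by a finite cover. For (1) this follows from Lemma~\ref{lem:descent},
and for (2) from the surjectivity of push-forward on cones of effective cycles.
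As $P/G^0_{\mathrm{red}}$ is finite and surjective over $C$, we may assume that $G$ is
connected and reductive. By Proposition~\ref{prop:torus}, we may then assume that
$X=M^\times\times^{\Gm}F$, where $\deg M>2g(C)$ and $\Gm$ acts through a cocharacter
$\lambda$ of $G$. Let $f:X\to C$ be the projection.

(1) Since $F$ is normal, every invertible sheaf $L$ on $F$ admits a $\Gm$-linearization.
It then induces an invertible sheaf $\widetilde L$ on $X$, and the weight decomposition gives
\[
f_*\widetilde L=\bigoplus_{w}H^0(F,L)_w\otimes M^w .
\]
The Picard scheme of $F$ has dimension zero because $\Pic(F)$ is finitely generated.
So an invertible sheaf on $X$ has the same restriction to all fibres, and by the seesaw
theorem it is of the form $\widetilde L\otimes f^*N$. Also $\Pic(C)_\QQ=\QQ M$.
Thus, if $L_1,\dots,L_r$ span $\Pic(F)_\QQ$, then
$\widetilde L_1,\dots,\widetilde L_r,f^*M$ span $\Pic(X)_\QQ$. By the displayed formula,
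\[
R(X;\widetilde L_1,\dots,\widetilde L_r,f^*M)\simeq R(F;L_1,\dots,L_r)\otimes_kR(C;M)
\]
as $k$-algebras. The assertion follows from (F1).

(2) Choose a maximal torus $T$ containing the image of $\lambda$, and a Borel subgroup
$B=U\rtimes T$ whose roots $\alpha$ satisfy $\langle\alpha,\lambda\rangle\geq0$.
As a scheme, $M^\times\times^{\Gm}U$ is the globally generated vector bundle
$\bigoplus_\alpha M^{\langle\alpha,\lambda\rangle}$. Its global sections, together with $T$,
form a connected solvable algebraic group $H$. This group acts on $X$ over $C$, and acts on
each fibre through the whole of $B$.

Following Hirschowitz \cite{Hi}, apply Borel's fixed point theorem to the closure of an
$H$-orbit in the Hilbert scheme. It shows that every subvariety is numerically equivalent to
an effective cycle with $H$-stable components. An $H$-stable subvariety is either
$M^\times\times^{\Gm}\overline O$ or one of its fibres over $C$, for a $B$-orbit $O\subseteq F$.
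These give finitely many numerical classes. Hence the effective cone is finitely generated,
and in particular closed.
\end{proof}

\section{Semi-invariants of nodal quartics}

From now on $k$ is any algebraically closed field. Let $V$ be the $11$-dimensional space of
quartic forms
\[
\Phi=u(y,z)x^2+v(y,z)x+w(y,z)\qquad\text{with } z\mid u.
\]
Let $H\subset\GL_3$ be the Borel subgroup preserving the flag
$\langle z\rangle\subset\langle y,z\rangle$. It acts on $V$.

\begin{Proposition}\label{prop:quartic}
The set $S\subset\cH(V)$ of $H$-semi-invariants carries a defective pair.
\end{Proposition}

\begin{proof}
Let $\Sigma$ be the blow-up of $\PP^2$ at $(1:0:0)$, with line class $\mathfrak h$ and
exceptional curve $\mathfrak e$. A non-zero $\Phi$ defines a curve
$\Gamma\in|4\mathfrak h-2\mathfrak e|$. Let $V^\circ\subset V$ be the open set where $\Gamma$
is smooth. There $\Gamma$ has genus two, $K_\Gamma=(\mathfrak h-\mathfrak e)|_\Gamma$, and
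$\mathfrak e|_\Gamma=r_1+r_2$, where $r_1$ is given by $u/z=0$ and $r_2$ by $z=0$.

Let $X$ be the coarse moduli space $\overline M_{2,2}$. It is a normal $\QQ$-factorial
projective variety of dimension five. Let $X^\circ$ be the open set of triples
$(\Gamma,r_1,r_2)$ with $\Gamma$ smooth and $r_1+r_2\not\sim K_\Gamma$. We allow $r_1=r_2$,
which corresponds to a rational tail. The complement of $X^\circ$ consists of four prime
divisors:
\begin{itemize}
\item $\Delta_1$, the curves with a non-separating node;
\item $\Delta_2$, the closure of the locus $r_1+r_2\sim K_\Gamma$;
\item $\Delta_3$, two curves of genus one, with both marked points on one of them;
\item $\Delta$, two curves of genus one, with one marked point on each.
\end{itemize}

\begin{Claim}\label{cl:orbit}
The construction above gives a surjective morphism $\pi:V^\circ\to X^\circ$ whose fibres are
$H$-orbits of dimension six.
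\end{Claim}

\begin{proof}
The divisor $r_1+r_2$ lies on the section $\mathfrak e$ of $\Sigma\to\PP^1$, so it is not a
fibre of the canonical map. Conversely, take a triple in $X^\circ$, and choose a basis $z,y,x$
adapted to the flag
\[
H^0(K_\Gamma-r_2)\subset H^0(K_\Gamma)\subset H^0(K_\Gamma+r_1+r_2).
\]
It defines a morphism $\Gamma\to\Sigma$ pulling $\mathfrak e$ back to $r_1+r_2$. This morphism
does not factor through the canonical double cover, so it is birational onto its image.
The image has class $4\mathfrak h-2\mathfrak e$ and arithmetic genus two, so it is smooth.
Its equation lies in $V^\circ$. The basis is unique up to $H$, and rescaling the equation is
also effected by $H$. Stabilizers are finite because $\operatorname{Aut}(\Gamma)$ is finite.
\end{proof}

Put $z=1$ and write $\Phi=\sum a_{ij}x^iy^j$. Let $\mu(t)$ multiply $a_{ij}$ by
$t^{\max(4-i-2j,0)}$. Then $\nu(f)=\ord_tf(\mu(t)\Phi)=-\deg_{\mu^{-1}}f$ defines a
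valuation of $k(V)$.

\begin{Claim}\label{cl:val}
There is a rational number $\kappa>0$ such that $\ord_\Delta=\kappa\,\nu\circ\pi^*$ on $k(X)$.
\end{Claim}

\begin{proof}
It suffices to show that, for generic $\Phi$, the limit of $\pi(\mu(t)\Phi)$ as $t\to0$ is the
generic point of $\Delta$. The Newton polygon of $\Phi$ has vertices
$(0,0),(2,0),(2,1),(1,3),(0,4)$. The points $r_1$ and $r_2$ correspond to the edges
$[(2,0),(2,1)]$ and $[(2,1),(1,3)]$. The weights of $\mu$ subdivide the polygon along the
primitive segment $[(0,2),(2,1)]$ into two polygons, each with one interior lattice point.
In the associated toric degeneration, the curve therefore tends to a union of two smooth curves
$\Gamma_1\ni r_1$ and $\Gamma_2\ni r_2$ of genus one, meeting transversally at one point.

The curve $\Gamma_1$ is the quartic in $\PP(1,1,2)$ with affine equation
\[
a_{02}y^2+(a_{21}x^2+a_{11}x+a_{01})y+a_{20}x^2+a_{10}x+a_{00}=0.
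\]
Its points at infinity are $r_1$, where $y$ is finite, and the node. Every smooth curve of
genus one with two distinct points $o,r$ has this form. To see this, take functions $x$ and $y$
with polar divisors $o+r$ and $2o$. They generate the function field, and the seven monomials
above lie in the six-dimensional space $H^0(4o+2r)$.

The substitution $(x,y)\mapsto(x/y,1/y)$ puts $\Gamma_2$ in the same form without the $x^2$ term.
Omitting that term only means that $y(r)=0$, which we may arrange. The two equations share just
the coefficients $a_{02}$ and $a_{21}$, and these can be normalized by rescaling. So the two pointed
curves are generic and independent.
\end{proof}

Next we define two linear forms on the divisors of $X$. Let $\cA\to A_{2,N}$ be the universal
abelian surface and let $Z=\cA/\mathrm{Sp}_4(\ZZ/N)$. This is a normal $\QQ$-factorial
quasi-projective variety, and multiplication by $n$ descends to a morphism $[n]:Z\to Z$.
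Taking the class of $r_1+r_2-K_\Gamma$ in the Jacobian defines a morphism
\[
a:X\setminus\Delta_1\to Z.
\]
On reducible curves one first twists by components to get multidegree zero. This morphism is
generically finite. It is proper, because a stable curve is of compact type exactly when its
Jacobian is an abelian variety. It sends $\Delta_2$ into the zero section. On $\Delta_3$ the
Jacobian is a product and one coordinate of the point is zero. Hence
$a_*\Delta_2=a_*\Delta_3=0$.

Choose two points of $A_{2,N}(k)$ corresponding to the squares of two non-isogenous elliptic curves.
In the compactification of (F4), intersect two generic hypersurfaces of large degree through these
points. Over a suitable algebraically closed extension of $k$, this is an irreducible complete curve
which misses the boundary and dominates the $k$-scheme $A_{2,N}$. Let $C$ be its normalization.
Then $h:\cA_C\to Z$ is dominant, and Lemma~\ref{lem:height} applies to $\cA_C\to C$.
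Let $L$ be as in that lemma and let $\cA_c$ be a closed fibre. For a $\QQ$-divisor $D$ on $X$ put
\[
\widehat D=h^*a_*(D|_{X\setminus\Delta_1}),\qquad
\alpha(D)=(L^2\cdot\widehat D),\qquad \beta(D)=(L\cdot\cA_c\cdot\widehat D).
\]
Both forms vanish on principal divisors and on $\Delta_1,\Delta_2,\Delta_3$. Moreover
$\beta(\Delta)=0$, since $\widehat\Delta$ is vertical. If $D$ is effective, then $\alpha(D)\geq0$,
and $\alpha(D)=0$ forces $\widehat D=0$ and thus $\beta(D)=0$.

By Claim~\ref{cl:orbit}, the $H$-stable prime divisors of $V^\circ$ correspond bijectively to the
prime divisors of $X^\circ$. For $f\in S$, let $D_f$ be the closure in $X$ of the effective
$\QQ$-divisor on $X^\circ$ whose pull-back is $\dv(f)|_{V^\circ}$. Put
\[
\ell(f)=\alpha(D_f),\qquad\ell'(f)=\beta(D_f).
\]
Then (D1) and (D2) hold.

If $f,g\in S$ have the same character, then $f/g$ is constant on the fibres of $\pi$. So
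$(f/g)^m=\pi^*\phi$ for some $m\geq1$ and $\phi\in k(X)$. By Claim~\ref{cl:val},
\[
\tfrac1m\dv(\phi)\equiv D_f-D_g+\kappa(\nu(f)-\nu(g))\Delta
\quad\text{modulo }\Delta_1,\Delta_2,\Delta_3.
\]
Hence the additive functions $\ell+\kappa\alpha(\Delta)\nu$ and $\ell'$ depend only on the character
of $f$. Consequently
\[
\ell=b\deg_\eta+\kappa\alpha(\Delta)\deg_{\mu^{-1}},\qquad\ell'=b'\deg_{\eta'}
\]
for some cocharacters $\eta,\eta'$ of $H$ and $b,b'\in\QQ$. As $\alpha(\Delta)\geq0$ and $S$ consists
of eigenvectors of $\eta$ and $\eta'$, these functions have the required form.

It remains to verify (D3). Let $\Theta$ be a hyperplane section of $Z$, and let $D_n$ be the closure
in $X$ of $a^*[n]^*\Theta$. On $\cA_C$ we have $[n]^*L\simeq L^{n^2}$ and $\deg[n]=n^4$, so that
\[
\alpha(D_n)=\alpha(D_1),\qquad\beta(D_n)=n^2\beta(D_1)>0.
\]
Let $f_n\in S$ be an equation of the closure of $\pi^*D_n$ in $V$. Then $D_n-D_{f_n}$ is effective and
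supported outside $X^\circ$. Thus $0\leq\ell(f_n)\leq\alpha(D_1)$ and $\ell'(f_n)=n^2\beta(D_1)$.
Since $\ell'$ is bounded by a multiple of $\deg$, we get $\deg f_n\to\infty$. So the following claim
finishes the proof.

\begin{Claim}
$\deg f_n=O(n^2)$.
\end{Claim}

\begin{proof}
Take a generic line in $V$, defined over an algebraically closed extension of $k$, and let $U$ be its
intersection with $V^\circ$. The line misses the sets $\{f_n=0\}\setminus V^\circ$, which have
codimension at least two. So $\deg f_n$ is the number of zeros of $f_n$ on $U$.
Let $J\to U$ be the relative Jacobian and $P$ its section $r_1+r_2-K_\Gamma$. Choose a projective model
of $J$ over $\PP^1$ on which the pull-back of $\Theta$ extends to an effective Cartier divisor
$\overline\Theta$. Then $\deg f_n\leq(\overline\Theta\cdot\overline{nP})$. The right side is a Weil
height of $nP$ on the generic fibre of $J$, and it is $O(n^2)$ by the theorem of N\'eron and Tate.
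\end{proof}
\end{proof}

\section{Reduction to linear subspaces}

The aim of this section is to bring Proposition~\ref{prop:quartic} into the following form.

\begin{Proposition}\label{prop:linear}
There are a finite dimensional vector space $W=\bigoplus_{i\in I\sqcup J}W_i$, linearly independent
vectors $u_1,\dots,u_r\in W$, an index $i_0$, and integers $c$ and $K>0$ with the following properties.
Put $\deg_i=\deg_{W_i}$ and
\[
\ell=c\deg+\sum_{i\in I\sqcup J}\deg_i,\qquad
\ell'=\sum_{i\in I}\deg_i-\sum_{i\in J}\deg_i,\qquad
\delta=\sum_{j=1}^r\deg_{ku_j}.
\]
Then $(\ell+K\delta,\ell')$ is a defective pair on $\cH(W)$, and it has a test sequence on which
$\delta$ vanishes. Moreover, $\deg_{i_0}f=\deg f$ whenever $\delta(f)=0$.
\end{Proposition}

We begin with a lemma which removes an invariance condition at the price of adding a term to $\ell$.
For $S\subseteq\cH(V)$, we define $\delta(f)$ and $f^+$ in three situations.
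\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\lambda$ is a cocharacter. Then $\delta=\deg_\lambda+\deg_{\lambda^{-1}}$, and $f^+$ is the
leading coefficient in $t$ of $f(\lambda(t)z)$.
\item $u:\Ga\to\GL(V)$ is a homomorphism, and $S$ consists of eigenvectors of a cocharacter $\lambda$
with $\lambda(t)^{-1}u(s)\lambda(t)=u(ts)$. Then $\delta(f)$ and $f^+$ are the degree and the leading
coefficient in $s$ of $f(u(s)z)$. As $u(1)\lambda(t)=\lambda(t)u(t)$, we have
$\delta=\deg_{u(1)\lambda u(-1)}+\deg_{\lambda^{-1}}$ on $S$.
\item $u\in V$. Then $\delta=\deg_{ku}$, and $f^+$ is the leading coefficient in $s$ of $f(z+su)$.
\end{enumerate}
In each case $\delta\geq0$ and $\delta(f^+)=0$. The condition $\delta(f)=0$ says that $f$ is an
eigenvector in (i), and that it is invariant in (ii) and (iii).

\begin{Lemma}\label{lem:remove}
In any of these situations, assume that $f^+\in S$ for all $f\in S$. If $(\ell,\ell')$ is defective on
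$\{f\in S\mid\delta(f)=0\}$, then for all large integers $K$ the pair $(\ell+K\delta,\ell')$ is defective
on $S$. Test sequences remain test sequences.
\end{Lemma}

\begin{proof}
Let $\gamma(s)$ be $\lambda(1+s)$, $u(s)$, or translation by $su$, respectively. This is an affine
transformation with coefficients in $k[[s]]$, and $\gamma(0)$ is the identity. Write
$f(\gamma(s)z)=\sum_jg_j(z)s^j$. Let $\mu$ be any cocharacter, with weights in $[-w,w]$, and give $s$ the
weight $-2w$. In coordinates diagonalizing $\mu$, the substitution $z\mapsto\gamma(s)z$ does not raise the
weighted degree. Hence $\deg_\mu g_j\leq\deg_\mu f+2wj$.

Now $f^+$ is a linear combination of $g_0,\dots,g_{\delta(f)}$. In (ii) and (iii) it is $g_{\delta(f)}$.
In (i) it is the coefficient of $s^{\delta(f)}$ in $(1+s)^{-m}f(\gamma(s)z)$, where $m$ is the lowest
$\lambda$-weight in $f$. Also $|\deg f-\deg f^+|\leq\delta(f)$. Since $c_1,\dots,c_s>0$, there is a
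constant $K_0$ such that
\[
0\leq\ell(f^+)\leq\ell(f)+K_0\delta(f)\qquad(f\in S).
\]
For $K>K_0$, the function $\ell+K\delta$ is therefore non-negative on $S$, and it vanishes only where
$\delta=\ell=0$.
\end{proof}

Multiplying $\lambda_i$ by a scalar cocharacter changes $\deg_{\lambda_i}$ by a multiple of $\deg$.
So, by adjusting $c_0$ and $c_0'$, we may always assume that a type is \emph{normalized}: all weights
are non-negative, and the cocharacter $t\mapsto t\cdot\mathrm{id}$ occurs at least twice.

\begin{Lemma}\label{lem:sum}
Let $(\ell,\ell')$ be defective on $\cH(V)$, of normalized type $(\lambda_1,\dots,\lambda_s)$ and with
test sequence $(f_n)$. Let $W_i\subseteq V$ be the positive weight part for $\lambda_i$, and let
$\sigma:W=\bigoplus W_i\to V$ be the sum map. Let $\lambda_i$ act on $W$ through the summand $W_i$ only,
and define $\ell,\ell'$ on $\cH(W)$ by the same formulas. Then, for any basis $(u_j)$ of $\ker\sigma$ and
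all large $K$, the pair $(\ell+K\sum_j\deg_{ku_j},\ell')$ is defective on $\cH(W)$, with test sequence
$(f_n\circ\sigma)$.
\end{Lemma}

\begin{proof}
The summands other than $W_i$ map onto $V$. So $\deg_{\lambda_i}(f\circ\sigma)$ is the degree in $t$ of
$f(\lambda_i(t)w+z)$ for $w\in W_i$ and $z\in V$. It is at most $\deg_{\lambda_i}f$, since the weights are
non-negative. Taking $z$ of weight zero gives equality. Hence $(\ell,\ell')$ is defective on the
polynomials $f\circ\sigma$, which are those invariant under $\ker\sigma$. Now remove the invariance under
$u_1,u_2,\dots$ one at a time by Lemma~\ref{lem:remove}\,(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
\emph{Step 1.} Start from Proposition~\ref{prop:quartic}. Order the three root subgroups $U_1,U_2,U_3$
of $H$ so that $U_1$ and $U_1U_2$ are normal in $H$. By Lemma~\ref{lem:remove}\,(ii), remove in turn the
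invariance under $U_3$, $U_2$ and $U_1$. Normality ensures that $f^+$ keeps the remaining conditions.
Then remove the three torus conditions by Lemma~\ref{lem:remove}\,(i). We get a defective pair on $\cH(V)$.

\emph{Step 2.} Apply Lemma~\ref{lem:sum}. The $\lambda_i$ are now simultaneously diagonal. As
$\ker\sigma$ maps onto each $W_i$, we may take the $u_j$ to have no zero coordinate. So we have a defective
pair $(\ell,\ell')$ on $\cH(k^m)$ which involves, besides $\deg$, only two kinds of terms:
$\deg_\lambda$ with $\lambda$ diagonal of weights $w_1,\dots,w_m\in[0,N]$, and $\deg_{ku}$ with
$u\in(k^\times)^m$. Here $N\geq 1$ is a fixed integer.

\emph{Step 3.} Define $\pi:k^{mN}\to k^m$ by $x_j=z_{j1}z_{j2}\cdots z_{jN}$. For $\lambda$ as in Step 2,
let $\Lambda$ be the coordinate subspace spanned by the directions $z_{jl}$ with $l\leq w_j$. For $u$ as in
Step 2, choose $\tilde u\in\pi^{-1}(u)$. Then $\deg\pi^*f=N\deg f$ and
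\[
\deg_\Lambda\pi^*f=\deg_\lambda f,\qquad
\deg_{k\tilde u}\pi^*f=\deg_{ku}f+(N-1)\deg f.
\]
The last identity holds because $\deg_{ku}=\deg-\mult_u$ and $\pi$ is smooth at $\tilde u$.
Substituting, we obtain functions $\tilde\ell,\tilde\ell'$ of the required form with
$\tilde\ell(\pi^*f)=\ell(f)$ and $\tilde\ell'(\pi^*f)=\ell'(f)$.

For a map $\tau:\{1,\dots,m\}\to\{1,\dots,N\}$, let $\lambda_\tau$ have weight $1$ on the coordinates
$z_{j\tau(j)}$ and weight $0$ on the others. Let $S'\subset\cH(k^{mN})$ be the set of common eigenvectors of
all $\lambda_\tau$. If two monomials occur in one element of $S'$, the difference of their exponents of
$z_{jl}$ is independent of $l$. Hence $S'$ consists of the products $z^\gamma\pi^*f$ with $z^\gamma$ a monomial
and $f\in\cH(k^m)$.

The numbers $b_{jl}=\ell(x_j)/N-\tilde\ell(z_{jl})$ satisfy $\sum_lb_{jl}=0$. So the vector $(b_{jl})$ is a
rational combination of the weight vectors of the $\lambda_\tau$. Add the corresponding combination of the
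$\deg_{\lambda_\tau}$ to $\tilde\ell$, and modify $\tilde\ell'$ in the same way. On $S'$ we then have
\[
\tilde\ell(z^\gamma\pi^*f)=\frac1N\,\ell\Big(f^N\prod_{j,l}x_j^{\gamma_{jl}}\Big),
\]
and likewise for $\tilde\ell'$. Thus $(\tilde\ell,\tilde\ell')$ is defective on $S'$.
Lemma~\ref{lem:remove}\,(i) removes the eigenvector conditions. Note that
$\deg_{\lambda_\tau}$ and $\deg_{\lambda_\tau^{-1}}+\deg$ are degrees along subspaces. So we obtain a
defective pair on $\cH(k^{mN})$ of the form
\[
c_0\deg+\sum c_i\deg_{\Lambda_i},\qquad c'_0\deg+\sum c'_i\deg_{\Lambda_i}.
\]

\emph{Step 4.} Include the whole space among the $\Lambda_i$, and arrange that $c'_0=0$. Multiply the two
functions by positive integers so that all coefficients are even integers and $c_i>|c'_i|$. List each
$\Lambda_i$ exactly $(c_i+c'_i)/2$ times in an index set $I$ and $(c_i-c'_i)/2$ times in an index set $J$.
Apply Lemma~\ref{lem:sum} to this list, and let $i_0$ index a copy of the whole space.
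\end{proof}

\section{Proof of Theorem~\ref{thm:neg}}

We keep the notation of Proposition~\ref{prop:linear}. Let $Y$ be a normal projective variety and
$Y^\circ\subseteq Y$ an open set whose complement has codimension at least two. Suppose that we are given:
\begin{itemize}
\item a homomorphism $\deg_Y:\Pic(Y)\to\QQ$, positive on every non-trivial invertible sheaf with a
non-zero section;
\item invertible sheaves $A$ and $M$ with $\deg_YA=1$ and $\deg_YM=c$;
\item classes $\epsilon_1,\dots,\epsilon_r\in H^1(Y^\circ,M)$.
\end{itemize}
Let $\cW\to Y^\circ$ be the torsor under $W\otimes M$ with class $\sum u_j\otimes\epsilon_j$. It is the fibre
product of torsors $\cW_i$ under $W_i\otimes M$. Let $F_i$ be the locally free sheaf of fibrewise affine-linear
functions on $\cW_i$. Then $\bigotimes_i\Sym^{m_i}F_i$ is the sheaf of functions on $\cW$ of degree at most
$m_i$ along $\cW_i$ for each $i$.

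Let $N\in\Pic(Y)$, and let $\phi$ be a non-zero function on $\cW$ with values in $N$, of degree $d$ along the
fibres. Its leading form is an element
\[
\phi_d=\sum_\nu g_\nu\otimes s_\nu\in k[W]_d\otimes H^0(Y,N\otimes M^{-d}),
\]
written with $g_\nu\neq0$ and with the $s_\nu$ linearly independent. Consider the condition
\begin{equation}\tag{$\dagger$}
(K+1)\,\delta(g_\nu)\leq\deg_Y(N\otimes M^{-d})\qquad\text{for all }N,\ \phi,\ \nu.
\end{equation}
Put $B_i=A^{-1}$ for $i\neq i_0$ and $B_{i_0}=A^{-1-c}\otimes M$, so that $\deg_YB_i=-1$ for all $i$. Put
\[
G_1=\bigoplus_{i\in I}F_i\otimes B_i,\qquad G_2=\OO\oplus\bigoplus_{i\in J}F_i\otimes B_i.
\]

\begin{Lemma}\label{lem:transfer}
If $(\dagger)$ holds, then we have the following.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item If $\Sym^aG_1\otimes\Sym^bG_2\otimes N$ has a non-zero section on $Y^\circ$ and $\deg_YN\leq0$, then
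$N\simeq\OO_Y$ and $a\leq b$.
\item Let $\mathcal C\subset\RR^3$ be the convex cone spanned by the triples $(a,b,m)$ for which
$\Sym^aG_1\otimes\Sym^bG_2\otimes A^m$ has a non-zero section. Then $(a_0,b_0,0)\in\overline{\mathcal C}$ for
some integers $a_0>b_0>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $f\in\cH(W)$ and $\delta(f)=0$, then $\deg_{i_0}f=\deg f$. Hence
\begin{equation}\tag{$*$}
M^{\deg f}\simeq A^{\ell(f)}\otimes\bigotimes_iB_i^{\deg_if}.
\end{equation}

(a) There are integers $m_i\geq0$ with $\sum_Im_i=a$ and $\sum_Jm_i\leq b$, and a non-zero function $\phi$ on
$\cW$ with values in $N\otimes\bigotimes B_i^{m_i}$, of degree at most $m_i$ along $\cW_i$. Let $d$ be its degree,
let $f$ be one of the $g_\nu$, and put $N'=N\otimes\bigotimes B_i^{m_i}\otimes M^{-d}$. By $(\dagger)$ and the
inequalities $\deg_if\leq m_i$,
\[
0\geq\deg_YN=\deg_YN'+cd+\sum m_i\geq(\ell+K\delta)(f)+\delta(f)\geq0.
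\]
So equality holds throughout. This gives $m_i=\deg_if$, $\delta(f)=\ell(f)=0$ and $\deg_YN'=0$.
By (D2) we have $\ell'(f)=0$, so $a\leq b$. Since $N'$ has a non-zero section, it is trivial, and
$N\simeq N'$ by $(*)$.

(b) Let $(f_n)$ be a test sequence with $\delta(f_n)=0$. Being invariant under translation by the $u_j$, the
polynomial $f_n$ defines a function on $\cW$ with values in $M^{\deg f_n}$. By $(*)$,
\[
\Big(\sum\nolimits_I\deg_if_n,\ \sum\nolimits_J\deg_if_n,\ \ell(f_n)\Big)\in\mathcal C.
\]
Divide by $\deg f_n$ and pass to a convergent subsequence. We get $(a,b,0)\in\overline{\mathcal C}$ for some real
numbers $a>b\geq0$. The summand $\OO$ of $G_2$ gives $(0,1,0)\in\mathcal C$. A suitable positive combination of
these two vectors has the required form.
\end{proof}

To verify $(\dagger)$ we use a local computation.

\begin{Lemma}\label{lem:local}
Let $O$ be a two-dimensional regular local ring with a system of parameters $a,b$. Let $P$ be the $\Ga$-torsor on
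the punctured spectrum of $O$ with \v Cech cocycle $1/ab$. Let $y$ and $y'$ denote the coordinates on $\Ga$ and on
$\mathbb A^m$. Then the leading form of any function on $P\times\mathbb A^m$ lies in $O[ay,by,y']$.
\end{Lemma}

\begin{proof}
We have $P=\Spec O[\xi,\eta]/(a\eta-b\xi-1)$, with fibre coordinates $\xi/a$ and $\eta/b$ on the two charts.
Represent the function by a polynomial in $\xi,\eta,y'$ of least degree. Its top homogeneous part is then not
divisible by $a\eta-b\xi$. As $a,b$ is a regular sequence, this element generates the kernel of the substitution
$\xi\mapsto ay$, $\eta\mapsto by$. So the top part has non-zero image, and that image is the leading form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $n=\dim Y$ and let $A$ be very ample. Put $\deg_YN=(N\cdot A^{n-1})/(A^n)$ and $M=A^c$. Fix an integer
$e\geq r(K+1)$ with $2e+c>0$. Choose general sections $a_j,b_j$ of $A^e$ and $h_j$ of $A^{2e+c}$, for
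$1\leq j\leq r$. Then $Z_j=\{a_j=b_j=0\}$ has pure codimension two. At each of its generic points, $Y$ is regular,
$Z_j$ is reduced, $h_j$ does not vanish, and no other $Z_l$ passes. Put $Y^\circ=Y\setminus\bigcup Z_j$, and let
$\epsilon_j$ be the class of the \v Cech cocycle $h_j/a_jb_j$.

\begin{Claim}
Condition $(\dagger)$ holds.
\end{Claim}

\begin{proof}
Fix $j$ and $\nu$, and put $m=\deg_{ku_j}g_\nu$ and $N'=N\otimes M^{-d}$. Choose linear coordinates $(y,y')$ on $W$
in which $u_j=(1,0)$. Some monomial $y^my'^\gamma$ has a non-zero coefficient $s\in H^0(Y,N')$ in $\phi_d$.
Near a generic point of $Z_j$, the classes $\epsilon_l$ with $l\neq j$ vanish. By Lemma~\ref{lem:local}, $s$ vanishes
to order at least $m$ along every component of $Z_j$. Choose a member $D$ of the pencil $\langle a_j,b_j\rangle$ which
has no common component with $\dv(s)$. Then
\[
e\,(N'\cdot A^{n-1})=(\dv(s)\cdot D\cdot A^{n-2})\geq m\,(Z_j\cdot A^{n-2})=me^2(A^n),
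\]
that is, $em\leq\deg_YN'$. Summing over $j$ gives $e\,\delta(g_\nu)\leq r\deg_YN'$, and the claim follows.
\end{proof}

\begin{Claim}
There are locally free sheaves $E_1,E_2$ on $Y$, of rank at least two, which satisfy \textup{(a)} and \textup{(b)}
of Lemma~\ref{lem:transfer} in place of $G_1,G_2$.
\end{Claim}

\begin{proof}
Extend $G_i$ to a reflexive sheaf on $Y$. It is the kernel of a homomorphism $P_i\to Q_i$ of locally free sheaves.
Choose a surjection $R_i\to Q_i$, where $R_i$ is a sum of copies of $A^{-w}$ for some $w\geq1$. Let $E_i$ be the kernel
of $P_i\oplus R_i\to Q_i$. It is locally free, it contains $G_i$, and $E_i/G_i\subseteq R_i$.
The inclusions $G_i\subseteq E_i$ give (b).

For (a), filter the symmetric powers of $E_i$ by means of $G_i$, on the open subset of $Y^\circ$ where both $E_i/G_i$
are locally free. Its complement has codimension at least two. A non-zero section of
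$\Sym^aE_1\otimes\Sym^bE_2\otimes N$ then yields a non-zero section of
\[
\Sym^{a-a'}G_1\otimes\Sym^{b-b'}G_2\otimes N\otimes A^{-w(a'+b')}
\]
for some $a',b'\geq0$, and this section extends to $Y^\circ$. If $\deg_YN\leq0$, then Lemma~\ref{lem:transfer}\,(a)
forces $a'=b'=0$, $N\simeq\OO_Y$ and $a\leq b$.
\end{proof}

(1) On $X=\PP(E_1)\times_Y\PP(E_2)$, the sheaf $\OO(a_0,b_0)$ is pseudo-effective by (b). By (a), none of its positive
powers has a non-zero section. Thus the degrees occurring in $R(X;\OO(1,0),\OO(0,1),A)$ span a cone which is not closed,
and this algebra is not finitely generated. It is isomorphic to $R(\PP(E_1\oplus E_2);\OO(1),A)$.

(2) Choose an invertible sheaf $B$ with $\deg_YB=0$ which is not numerically trivial, and put
\[
E=(E_1\otimes B^{b_0})\oplus(E_2\otimes B^{-a_0}).
\]
Then
\[
\Sym^mE=\bigoplus_{a+b=m}\Sym^aE_1\otimes\Sym^bE_2\otimes B^{ab_0-ba_0}.
\]
By (a), a summand has a non-zero section only if $ab_0=ba_0$ and $a\leq b$. As $a_0>b_0>0$, this forces $m=0$.

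On the other hand, let $\Theta_E$ be the tautological class on $\PP(E)$. The linear map
\[
(a,b,m)\longmapsto(a+b)\Theta_E+mA-(ab_0-ba_0)B
\]
sends $\mathcal C$ into the effective cone of $\PP(E)$, and it sends $(a_0,b_0,0)$ to $(a_0+b_0)\Theta_E$.
By (b), $\Theta_E$ is pseudo-effective.
\end{proof}

\begin{Example}\label{ex}
We construct a Zariski locally trivial bundle over $\PP^1$ with smooth projective toric fibre which does not have the
$\QQ$-Dirichlet property. So Theorem~\ref{thm:pos}\,(1) is false without reductivity.

Let $Y=Y^\circ=\PP^1\times\PP^{r-1}$, with coordinates $x_0,x_1$ and $w_1,\dots,w_r$. Note that $r\geq2$ by construction.
Choose $e\geq r(K+1)$ with $b:=2e+c\geq e$, and put
\[
\deg_Y\OO(d_1,d_2)=d_1+d_2,\qquad A=\OO(0,1),\qquad M=\OO(-2e,b).
\]
Let $\epsilon_j$ be the class of the cocycle $w_j^b/(x_0x_1)^e$ for the two standard charts of $\PP^1$.

Let us check $(\dagger)$. Suppose that $\phi_d$ takes values in $\OO(d_1,d_2)$. Let $y_1,\dots,y_r,y'$ be the coordinates
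on $W$ dual to a basis beginning with $u_1,\dots,u_r$, and put $w_1=1$. Apply Lemma~\ref{lem:local} at the vertex of the
affine cone over $\PP^1_{k(w)}$, with parameters $x_0^e,x_1^e$. It shows that $\phi_d$ has degree at most $d_1/e$ in the
direction $\sum w_j^bu_j$. In other words, $\phi_d$ has degree at most $d_1/e$ in $y_1$ when it is written as a polynomial
in $x$, $w$, $y'$, $y_1$ and the $y_j-w_j^by_1$ $(j\geq2)$.

After expansion, a monomial of degree $m$ in $y_1$ therefore has degree at least $b(m-d_1/e)$ in $w$. That degree is at
most $d_2$, so $em\leq d_1+d_2$. The same argument applies to $y_2,\dots,y_r$, and summing gives $(\dagger)$.

By Lemma~\ref{lem:transfer}, $X=\PP(G_1)\times_Y\PP(G_2)$ does not have the $\QQ$-Dirichlet property. Over each standard
chart of $\PP^1$ the classes $\epsilon_j$ vanish. There $G_1$ and $G_2$ are pulled back from direct sums of invertible
sheaves on $\PP^{r-1}$, which are the same for both charts. Hence $X\to\PP^1$ is locally trivial with smooth toric fibre.
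\end{Example}

\end{document}
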